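# A short proof of the strong-flow asymptotics in the Gelfand problem for turbulent jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon, Moroz and Nazarov proved that the explosion threshold of a model of a reactive turbulent jet satisfies $\lambda^*(\alpha)\sim 2K\alpha/\log\alpha$ as the flow rate $\alpha$ tends to infinity. We give a short, self-contained proof. The Green operator of the problem is a Volterra operator plus a negligible remainder, and the Volterra equation is solved by separation of variables. The proof needs neither convexity nor differentiability of the reaction rate.

## 1. Introduction

Let $B\subset\mathbb R^2$ be the unit disk, let $r=|x|$, and let $\alpha,\lambda>0$. The problem

$$
Lu:=-\Delta u-\alpha r\varphi(r)\,\partial_r u=\lambda\psi(r)f(u)\ \text{ in }B,\qquad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B
\tag{1}
$$

was introduced by Gordon, Hegde and Hicks [GHH] as a model of autoignition in a turbulent jet.

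Our assumptions on $\varphi$ and $\psi$ are those of Gordon, Moroz and Nazarov [GMN]. Both functions are non-negative, non-increasing and Lipschitz on $[0,1]$, with $\varphi(0)=\psi(0)=1$ and $\varphi>0$ on $[0,1)$. Moreover,

$$
\int_0^1M(t)\,dt<\infty,\qquad\text{where } M(t):=\max_{[0,t]}\frac{\psi}{\varphi}.
$$

Of $f:[0,\infty)\to(0,\infty)$ we assume only that it is continuous and non-decreasing, and that

$$
K:=F(\infty)<\infty,\qquad\text{where } F(u):=\int_0^u\frac{ds}{f(s)}.
$$

Let $\lambda^*=\lambda^*(\alpha)$ be the supremum of those $\lambda$ for which (1) has a classical solution $u\in C^2(B)\cap C(\overline B)$.

**Theorem 1.** *Under these assumptions,*

$$
\lim_{\alpha\to\infty}\lambda^*(\alpha)\Big(\frac{2K\alpha}{\log\alpha}\Big)^{-1}=1 .
$$

### Previous results

Upper and lower bounds for $\lambda^*$ when $f(u)=e^u$ were obtained in [GHH]. For convex $f\in C^1$, Theorem 1 is the main theorem of [GMN] (Theorem 1.1 there), and I know of no other proof. Theorems 1.2 and 1.3 of [GMN] describe the extremal solution. Czemerinski, Mikheyenko, Tannas and Yao [CMTY] recently removed an extra hypothesis from the $L^\infty$ bound in Theorem 1.3 and proved a matching lower bound. They take the asymptotics of $\lambda^*$ from [GMN].

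The proof in [GMN] substitutes $K-F(u)$ for $u$ in the differential equation. This creates a quadratic gradient term with coefficient $f'(u)$. The same term appears in the general lower bound for extremal parameters due to Aghajani and Tehrani [AT], who treat the weight $\psi\equiv1$. The term is the main obstacle to bounding $\lambda^*$ from below, because the source cannot absorb it where $\psi$ vanishes. In [GMN] it is handled by an auxiliary linear problem with an extra source proportional to $M^2$, pointwise gradient estimates in two regions, and convexity of $f$.

### What is new

We prove the lower bound by an integral argument, Lemma 1(b) below, in which no gradient term arises. The auxiliary problem, the absorption estimates and the use of $f'$ all disappear. As a result, Theorem 1 extends to non-convex and non-differentiable $f$.

The upper bound, Lemma 1(a), is the known argument of [AT] and [GMN]. The elementary inequality (6) is also essentially in [GMN]. Both are proved here.

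Section 2 is the entire proof of Theorem 1. It uses only calculus and the weak maximum principle. Section 3 is not needed for Theorem 1. It shows that the same setup also gives the other two theorems of [GMN] and their error bounds.

## 2. Proof of Theorem 1

### The Green operator

Put

$$
\mu(r)=\exp\Big(\alpha\int_0^r s\varphi(s)\,ds\Big),\qquad
m(r)=\int_0^r s\mu(s)\psi(s)\,ds,\qquad
H(r)=\int_r^1\frac{dt}{t\mu(t)} .
$$

For radial $u$ we have $Lu=-(r\mu u')'/(r\mu)$. So for $h\in C[0,1]$, the equation $Lu=\psi h$ with zero boundary values has the radial $C^2$ solution

$$
\mathcal Gh(r):=\int_r^1\frac{1}{t\mu(t)}\Big(\int_0^t h\,dm\Big)dt
=\int_r^1 hH\,dm+H(r)\int_0^r h\,dm .
\tag{2}
$$

The second equality is Fubini's theorem, and the last term is read as $0$ at $r=0$. Formula (2) splits $\mathcal G$ into a Volterra operator and a remainder. Their norms on $C[0,1]$ are, respectively,

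$$
T:=\int_0^1H\,dm\qquad\text{and}\qquad \delta:=\sup_{0<r<1}m(r)H(r).
$$

We also write $\tau:=\mathcal G1$, so that $-\tau'=m/(r\mu)$ and $\tau(0)=T$.

We recall the usual monotone iteration [KC]. Call $v\ge0$ a *barrier* for $\lambda$ if either

- $v\in C[0,1]$ and $\lambda\mathcal Gf(v)\le v$, or
- $v$ is a classical solution of (1), not necessarily radial.

The iterates $u_0=0$, $u_{n+1}=\lambda\mathcal Gf(u_n)$ increase. They stay below every barrier, by positivity of $\mathcal G$ in the first case and by the maximum principle in the second. So if a barrier exists, they converge to a bounded function $u_\lambda$ with

$$
u_\lambda=\lambda\mathcal Gf(u_\lambda).
$$

By (2), $u_\lambda$ is continuous, hence $C^2$, and strictly decreasing in $r$. It is the minimal solution of (1). It is a barrier for every smaller parameter, so $u_\lambda$ exists for all $\lambda<\lambda^*$ and increases with $\lambda$.

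### Two bounds for $\lambda^*$

**Lemma 1.** (a) $\lambda^*T\le K$.

(b) *For all $0<a<b$,*

$$
\lambda^*\ge\min\Big\{\frac{F(b)-F(a)}{T},\ \frac{a}{\delta f(b)}\Big\}.
$$

*Proof.* (a) Let $u=\lambda\mathcal Gf(u)$. Since $f(u)$ is non-increasing in $r$, the first formula in (2) gives $-u'\ge-\lambda f(u)\tau'$. Thus $F(u)-\lambda\tau$ is non-increasing. It vanishes at $r=1$ and is at most $K-\lambda T$ at $r=0$. Hence

$$
0\le F(u)-\lambda\tau\le K-\lambda T\qquad\text{on }[0,1].
\tag{3}
$$

(b) Let $\lambda$ be the stated minimum, and define $v$ by

$$
F(v(r))=F(a)+\lambda\int_r^1H\,dm .
\tag{4}
$$

The right side is at most $F(a)+\lambda T\le F(b)$, so $v$ is well defined and $a\le v\le b$. Differentiating gives $v'=-\lambda f(v)Hm'$, and $v(1)=a$. Therefore $\lambda\int_r^1f(v)H\,dm=v(r)-a$. The second formula in (2) now yields

$$
\lambda\mathcal Gf(v)\le v-a+\lambda\delta f(b)\le v .
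$$

So $v$ is a barrier, and $\lambda^*\ge\lambda$. ∎

### The size of $T$ and $\delta$

**Lemma 2.** *Uniformly in $\alpha\ge1$ and $0\le r\le1$,*

$$
\alpha\tau(r)=\min\Big\{\log\frac1r,\ \frac12\log\alpha\Big\}+O(1),\qquad \alpha\delta=O(1).
$$

*In particular, $\alpha T=\frac12\log\alpha+O(1)$.*

*Proof.* We have $\psi\le1\le M\le1/\varphi$, so $M(t)-\psi(t)=O(t)$ near $0$. As $M$ is integrable,

$$
J:=\int_0^1\frac{M(t)-\psi(t)}{t}\,dt<\infty .
$$

Put $c=\int_0^1y\varphi(y)\,dy>0$. Then $\log\mu(t)=\alpha t^2\int_0^1y\varphi(ty)\,dy$ lies between $c\alpha t^2$ and $\alpha t^2/2$. Hence

$$
0\le 1-\frac1{\mu(t)}\le\frac{\alpha t^2}{2},\qquad \frac1{\mu(t)}\le\frac1{c\alpha t^2}.
\tag{5}
$$

For $s\le t<1$ we have $\psi(t)\varphi(s)\le\psi(s)\le M(t)\varphi(s)$. Multiply by $\alpha s\mu(s)$, integrate over $[0,t]$ using $\mu'=\alpha s\varphi\mu$, and divide by $t\mu(t)$. This gives

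$$
\psi(t)\,\frac{1-1/\mu(t)}{t}\le-\alpha\tau'(t)\le M(t)\,\frac{1-1/\mu(t)}{t}.
\tag{6}
$$

So $-\alpha\tau'$ differs from $(1-1/\mu)/t$ by at most $(M-\psi)/t$. With $\rho=\alpha^{-1/2}$, it follows from (5) that

$$
\int_0^1\Big|\alpha\tau'(t)+\frac{\mathbf 1_{\{t>\rho\}}}{t}\Big|\,dt
\le J+\int_0^\rho\frac{\alpha t}{2}\,dt+\int_\rho^1\frac{dt}{c\alpha t^3}
\le J+\frac14+\frac1{2c}.
$$

Since $\tau(1)=0$, this proves the estimate for $\tau$.

Next, write $m(t)=t^2\int_0^1y\,\mu(ty)\psi(ty)\,dy$. Since $\mu$ increases and $\psi\le1$ is non-increasing, we get $\psi(t)\,m(r)/m(t)\le r^2/t^2$ for $0<r\le t$. Also $m(r)/m(t)\le1$. Using $-\alpha\tau'\le M/t$ from (6), and writing $M=(M-\psi)+\psi$, we obtain

$$
\alpha\, m(r)H(r)=\int_r^1\frac{m(r)}{m(t)}\big(-\alpha\tau'(t)\big)\,dt
\le\int_r^1\Big(\frac{M(t)-\psi(t)}{t}+\frac{r^2}{t^3}\Big)dt\le J+\frac12 .
$$

This proves the estimate for $\delta$. ∎

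### Conclusion

By Lemma 2, $\delta/T\to0$ as $\alpha\to\infty$. So for fixed $0<a<b$ and all large $\alpha$, Lemma 1 gives

$$
F(b)-F(a)\le\lambda^*T\le K .
$$

Letting $a\to0$ and $b\to\infty$ shows that $\lambda^*T\to K$. Since $T\sim(\log\alpha)/(2\alpha)$, Theorem 1 follows. ∎

## 3. The remaining results of [GMN]

From now on $f$ is also convex and $C^1$, as in [GMN]. The letter $C$ denotes constants depending only on $f,\varphi,\psi$.

### The extremal solution

**Theorem 2.** *The extremal solution $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is classical, and the following hold as $\alpha\to\infty$.*

(i) *Uniformly in $r\in[0,1]$,*

$$
F(u^*(r))=K\min\Big\{1,\ \frac{2\log(1/r)}{\log\alpha}\Big\}+o(1).
$$

*In particular, $u^*(0)\to\infty$, and $u^*(r)\to0$ for every $r>0$.*

(ii) $f'\big(u^*(0)/2\big)\le C\log\alpha$.

(iii) $\int_B\psi f(u^*)\,dx\to f(0)\int_B\psi\,dx$, *and* $\int_B(u^*)^p\,dx\to0$ *for $1\le p<\infty$.*

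This contains Theorems 1.2 and 1.3 of [GMN], the latter without its extra hypothesis. Indeed, (ii) gives $u^*(0)\le2A$ whenever $f'(A)>C\log\alpha$. Part (ii), and the argument in Step 1 comparing $f(u(0))$ with $f(u(R))$, are due to [CMTY]. Step 2 follows [GMN, Lemma 4.3].

*Proof.* **Step 1: a bound at the origin.** Choose $R\in(0,1)$ with $\psi(R)H(R)\ge1$. This is possible because $H(0+)=\infty$. For large $\alpha$ we take $R=e^{-2}\alpha^{-1/2}$. This choice works because $\psi(R)\to1$, while $\mu\le e^{1/2}$ on $[0,\alpha^{-1/2}]$ gives $H(R)\ge2e^{-1/2}>1$. By (2),

$$
\mathcal Gh(R)\ge\int_0^Rh(s)\,s\,ds\qquad\text{for }h\ge0.
\tag{7}
$$

Let $\lambda<\lambda'<\lambda^*$, and put $u=u_\lambda$ and $z=u_{\lambda'}-u\ge0$. Then $z=\mathcal Gh$, where by convexity

$$
h=\lambda'f(u_{\lambda'})-\lambda f(u)>\lambda f'(u)z\ge0 .
$$

So $z$ is positive and decreasing on $[0,1)$. Dividing (7) by $z(R)$ gives $\lambda\int_0^Rf'(u)\,s\,ds\le1$. By (2) we also have $-u'(s)\le\lambda f(u(0))\,s/2$. Hence

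$$
f(u(0))-f(u(R))=\int_0^Rf'(u)(-u')\,ds\le\tfrac12f(u(0)).
$$

Thus $f(u)\ge f(u(0))/2$ on $[0,R]$. Applying (7) to $\lambda f(u)$ gives

$$
u(0)\ge u(R)\ge\tfrac14\lambda R^2f(u(0)).
\tag{8}
$$

**Step 2: growth of $f$.** For $1\le t\le s$, convexity gives $f(t)\le t\,\big(f(0)+f(s)/s\big)$. Therefore

$$
\frac{\log s}{2\big(f(0)+f(s)/s\big)}\le\int_{\sqrt s}^{s}\frac{dt}{f(t)}\longrightarrow0\qquad(s\to\infty),
$$

and so $f(s)/(s\log s)\to\infty$.

**Step 3: conclusion.** By (8) and Step 2, $u_\lambda(0)$ stays bounded as $\lambda\uparrow\lambda^*$. By monotone convergence, $u^*=\lambda^*\mathcal Gf(u^*)$. Hence $u^*$ is classical and satisfies (3) and (8) with $\lambda=\lambda^*$.

Since $\lambda^*T\to K$, (3) shows that $F(u^*)-\lambda^*\tau\to0$ uniformly. Together with Lemma 2 and Theorem 1, this proves (i).

Let $N=u^*(0)$. By (8) and Theorem 1, $f(N)\le CN\log\alpha$. Convexity gives $\frac N2f'(N/2)\le f(N)$, and (ii) follows.

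By Step 2, $\log N=o(f(N)/N)=o(\log\alpha)$. So both $N$ and $f(N)$ are $\alpha^{o(1)}$. The disk $|x|\le\alpha^{-1/4}$ has area $\pi\alpha^{-1/2}$, and therefore contributes $o(1)$ to the integrals of $\psi f(u^*)$ and $(u^*)^p$. Outside this disk, (i) gives $F(u^*)\le K/2+o(1)$, so $u^*$ is uniformly bounded there. Since $u^*(r)\to0$ for $r>0$, dominated convergence proves (iii). ∎

### The error term

**Proposition 3.** *For all sufficiently large $\alpha$ and all $b>0$,*

$$
0\le K-\lambda^*T\le\int_b^\infty\frac{ds}{f(s)}+C\,\frac{1+f'(b)}{\log\alpha}.
$$

Since $2\alpha T=\log\alpha+O(1)$, these are the bounds of [GMN, Lemma 3.1 and Corollary 3.1].

*Proof.* The first inequality is Lemma 1(a). Put $a=Kf(1)\delta/T$ and $\theta=Kf'(b)\delta/T$, and take $\alpha$ so large that $a\le1$. Since $\delta/T\le C/\log\alpha$ and $F(a)\le a/f(0)$, it suffices to show that

$$
\lambda^*T\ge F(b)-F(a)-K\theta .
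$$

This is trivial if $b\le a$ or $\theta\ge1$. Otherwise, define $v$ by (4) with $\lambda=(F(b)-F(a))/T\le K/T$.

From $H\le\delta/m$ we get $(\log f(v))'=-\lambda f'(v)Hm'\ge-\theta m'/m$. So $m^\theta f(v)$ is non-decreasing, and hence

$$
H(r)\int_0^rf(v)\,dm\le\frac{\delta f(v(r))}{1-\theta}.
$$

By convexity, $\lambda\delta f(v)\le\lambda\delta f(a)+\theta(v-a)\le a+\theta(v-a)$. Now (2) gives

$$
(1-\theta)\lambda\,\mathcal Gf(v)\le(1-\theta)(v-a)+\lambda\delta f(v)\le v .
$$

So $v$ is a barrier for $(1-\theta)\lambda$. Therefore $\lambda^*T\ge(1-\theta)\big(F(b)-F(a)\big)\ge F(b)-F(a)-K\theta$. ∎

## References

[AT] A. Aghajani, A. M. Tehrani, *Bounds for the extremal parameter of nonlinear eigenvalue problems and application to the explosion problem in a flow*, arXiv:1609.05428 (2016).

[CMTY] A. Czemerinski, A. Mikheyenko, N. Tannas, P. Yao, *Gelfand-type problem for turbulent jets: sharp $L^\infty$ bound on extremal solutions*, arXiv:2607.22306 (2026).

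[GHH] P. V. Gordon, U. G. Hegde, M. C. Hicks, *An elementary model for autoignition of free round turbulent jets*, SIAM J. Appl. Math. 78 (2018), 705–718.

[GMN] P. V. Gordon, V. Moroz, F. Nazarov, *Gelfand-type problem for turbulent jets*, J. Differential Equations 269 (2020), 5959–5996; arXiv:1905.11504. Statement numbers refer to the arXiv text.

[KC] H. B. Keller, D. S. Cohen, *Some positone problems suggested by nonlinear heat generation*, J. Math. Mech. 16 (1967), 1361–1376.
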